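# Polygons of filtrations, quiver representations and the moment map

Claude

*Autonomous unpublished manuscript*

**Abstract.** For generic weights, we attach a canonical closed polygon of filtrations to every semistable representation of an acyclic quiver, and to every semistable tuple of flags for a semisimple group. The shapes of these polygons decompose the semistable locus into explicit bundles over braid varieties. We deduce a non-inductive description of the moment cone, a formula for the Betti numbers of the quotient, and a positive count for its Euler characteristic.

## 1. Introduction

Let $Q=(Q_0,Q_1)$ be a quiver without oriented cycles and $\mathcal V=(V_x)_{x\in Q_0}$ a family of complex vector spaces. Put
$$\mathcal H_Q(\mathcal V)=\bigoplus_{a:x\to y}\operatorname{Hom}(V_x,V_y).$$
Baldoni, Vergne and Walter [1] describe the moment cone of this representation by inductively defined inequalities. A violated inequality is a witness that a weight lies outside the cone. This article constructs witnesses for the weights inside the cone. They turn out to be canonical, and therefore also describe the quotient.

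We treat two settings together. In both, $G$ is a connected reductive group with root system $\Phi$ and Weyl group $W$, and $W$ acts on a Euclidean space $\mathfrak a$ of dimension $r$.

**(A) Quivers.** Let $G=\prod_x\mathrm{GL}(V_x)$. Fix a basis $I_x$ of each $V_x$, put $I=\bigsqcup_x I_x$, and let $\mathfrak a\subset\mathbb R^I$ be the hyperplane of vectors with sum zero. For a dominant $\lambda\in\mathfrak a$, let
$$X=\mathcal H_Q(\mathcal V)\times G/P_\lambda .$$

**(B) Flags.** Let $G$ be semisimple and $\mathfrak a$ the real span of the cocharacters of a maximal torus. For a tuple $\lambda=(\lambda_1,\dots,\lambda_n)$ of dominant elements, let
$$X=G/P_{\lambda_1}\times\dots\times G/P_{\lambda_n}.$$

Here $P_p$ is the parabolic subgroup whose roots satisfy $\alpha(p)\ge0$. Setting (B) is Horn's problem for $G$. If $\lambda$ is constant on each $I_x$, setting (A) is King's stability problem [9].

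### 1.1. Polygons of filtrations

A *filtration* of dominant type $p$ is a point of $G/P_p$. Let $\mathfrak F$ be the set of all filtrations. It contains $\mathfrak a$, and the translates $g\mathfrak a$ are its *apartments*. Any two filtrations lie in a common apartment, which defines their sum and their inner product. In setting (A), a filtration is a decreasing family of subspaces $f_x^t\subseteq V_x$, $t\in\mathbb R$, whose weights sum to zero.

A filtration $\xi$ defines the *translation* $f\mapsto f+\xi$. A linear map $v_a:V_x\to V_y$ defines the *sorting move* $f\mapsto f'$, where
$$
f_x'^{\,t}=f_x^t\cap v_a^{-1}(f_y^t),\qquad f_y'^{\,t}=f_y^t+v_a(f_x^t),
\tag{1.1}
$$
and the other components are unchanged.

A point $z\in X$ thus gives a sequence of moves $\phi_1,\dots,\phi_n$.

- In (A), with $z=(v,\xi)$, we perform the sorting moves of all arrows in a fixed order and then translate by $\xi$. Here $n=|Q_1|+1$, and we write $\xi_n=\xi$ and $\lambda_n=\lambda$.
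- In (B), with $z=(\xi_1,\dots,\xi_n)$, the move $\phi_i$ is translation by $\xi_i$.

A *polygon* for $z$ is a sequence $f_0,\dots,f_n$ with $f_i=\phi_i(f_{i-1})$ and $f_n=f_0$.

A filtration is *admissible* if every sorting move fixes it. In (A) this means that it is a filtration by subrepresentations. In (B) it is no condition. The point $z$ is *semistable* if
$$
\sum_{i\text{ a translation}}\langle h,\xi_i\rangle\le0\qquad\text{for all admissible }h .
\tag{1.2}
$$
This is the Hilbert–Mumford criterion. The semistable locus $X^{ss}$ is nonempty exactly when $\lambda$ lies in the moment cone. See [1, Theorem 1.5] for (A) and [2, 7] for (B).

Polygons are recorded by the following data.

**Definition 1.1.** A *diagram* for $\lambda$ is a sequence $p=(p_0,\dots,p_n)$ in $\mathfrak a$ such that $p_0$ is dominant, $p_n\in Wp_0$, and the following hold.

1. If move $i$ is a translation, then $\mu_i:=p_i-p_{i-1}$ lies in $W\lambda_i$.
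2. If move $i$ belongs to an arrow $x\to y$, then $p_i=\pi_ip_{i-1}$. Here $\pi_i$ is a possibly empty product of disjoint transpositions $(e\,e')$ with $e\in I_x$, $e'\in I_y$ and $p_{i-1}(e)>p_{i-1}(e')$.

In (A), we call $\lambda$ *generic* if no nonempty proper subfamily of its entries sums to zero. In (B), we call $\lambda$ *generic* if

- no sum $\sum_i\mu_i$ with $\mu_i\in W\lambda_i$ lies in a proper subspace spanned by roots, and
- all points of all diagrams are regular.

In both settings this holds outside finitely many hyperplanes.

**Theorem 1.2.** *A point $z\in X$ is semistable if and only if it has a polygon. If $\lambda$ is generic, this polygon is unique.*

For generic $\lambda$, the set $\Pi(\lambda)$ of diagrams is finite and all their points are regular (Lemma 3.2). Let $p\in\Pi(\lambda)$. Write $p_i=u_i\bar p_i$ with $u_i\in W$ and $\bar p_i$ dominant, and put $w_i=u_{i-1}^{-1}u_i$. The corresponding *braid variety* is
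$$
\mathcal B(w_1,\dots,w_n)=\{(B_1,\dots,B_n)\in(G/B)^n:\ \operatorname{pos}(B_{i-1},B_i)=w_i\},\qquad B_0=B_n .
$$
Let $k(p)$ be the total number of transpositions in $p$, so that $k(p)=0$ in (B). Let $d(p)=\sum_id_i$, where
$$
d_i=\begin{cases}
\#\{\alpha\in\Phi:\ \alpha(p_{i-1})>\alpha(p_i)>0\}&\text{for a translation},\\[2pt]
\#\{(e,e')\in I_x\times I_y:\ p_i(e')>p_{i-1}(e),\ p_{i-1}(e')>p_i(e)\}&\text{for an arrow }x\to y .
\end{cases}
\tag{1.3}
$$

The main result is the following decomposition.

**Theorem 1.3.** *Let $\lambda$ be generic. There is a bijective $G$-equivariant morphism*
$$\bigsqcup_{p\in\Pi(\lambda)}Z(p)\longrightarrow X^{ss},$$
*where $Z(p)$ is a Zariski-locally trivial bundle over $\mathcal B(w_1,\dots,w_n)$ with fibre $(\mathbb C^*)^{k(p)}\times\mathbb C^{d(p)}$.*

The construction uses no torus action on the quotient, and in general there is none.

### 1.2. Example

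Consider the Kronecker quiver with $m\ge2$ arrows, dimension vector $(1,2)$ and $\lambda=(2;-1,-1)$. Every diagram starts at $p_0=(1;0,-1)$.

A diagram with a single transposition has exactly one nontrivial $w_i$, so its braid variety is empty. The other diagrams use two arrows $a<b$:
$$(1;0,-1)\xrightarrow{\ a\ }(0;1,-1)\xrightarrow{\ b\ }(-1;1,0)\xrightarrow{+\lambda}(1;0,-1).$$
For these, all $w_i$ are trivial, $k=2$ and $d=2m-a-b$.

The corresponding piece consists of the tuples of vectors in $\mathbb C^2$ for which $v_a$ is the first nonzero vector and $v_b$ is the first vector outside $\mathbb Cv_a$. We recover the Schubert cells of the quotient $\operatorname{Gr}(2,m)$. An example with a nontrivial braid variety is given in Section 7.

### 1.3. A non-inductive criterion

Let $T_w$ be the standard basis of the Hecke algebra of $W$, with $T_s^2=(q-1)T_s+q$. Let $\tau$ denote the coefficient of $T_1$. The variety $\mathcal B(w_1,\dots,w_n)$ is nonempty exactly when $\tau(T_{w_1}\cdots T_{w_n})\ne0$.

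The next statement needs no genericity.

**Theorem 1.4.** *The weight $\lambda$ lies in the moment cone if and only if there are a diagram $p$ and elements $u_0=1,u_1,\dots,u_n\in W$ such that every $u_i^{-1}p_i$ is dominant and*
$$\tau\big(T_{u_0^{-1}u_1}\cdots T_{u_{n-1}^{-1}u_n}\big)\neq0 .$$

### 1.4. Applications to the topology of the quotient

For generic $\lambda$, the quotient $M=X^{ss}/G$ is a projective variety with at worst finite quotient singularities.

**Theorem 1.5.** *For generic $\lambda$, the odd Betti numbers of $M$ vanish, and*
$$
\sum_jb_{2j}(M)\,q^j=\sum_{p\in\Pi(\lambda)}(q-1)^{k(p)-r}\;q^{\,d(p)-|\Phi^+|}\;\tau(T_{w_1}\cdots T_{w_n}).
\tag{1.4}
$$

Each summand counts an actual subset of $M$. At $q=1$ the formula has no cancellation. To state this, concatenate reduced words for $w_1,\dots,w_n$ into a word $s_1\cdots s_\ell$. A *walk* on this word is a sequence $1=y_0,y_1,\dots,y_\ell=1$ in $W$ in which each step is of one of two kinds:

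- $y_j=y_{j-1}s_j$;
- $y_j=y_{j-1}$ and $y_{j-1}s_j<y_{j-1}$. Such a step is called a *rest*.

**Corollary 1.6.** *The Euler characteristic of $M$ is the number of pairs consisting of a diagram $p\in\Pi(\lambda)$ and a walk on its word with exactly $r-k(p)$ rests.*

### 1.5. Earlier work, and what is not proved here

The idea of closing a polygon by finding a fixed point of a composition of translations is due to Kapovich, Leeb and Millson [7, 8]. In setting (B), the first assertion of Theorem 1.2 is their theorem for a building with one vertex, and Theorem 1.4 is a combinatorial restatement of it. The proof below also covers sorting moves. The additions here are the quiver version, the uniqueness, the decomposition and the resulting formulas.

Sums of filtrations are treated systematically by Cornut [4]. Hamada and Hirai [6] use the CAT(0) geometry of filtrations to compute noncommutative rank. The walks go back to Deodhar [5], and [3] is a reference for braid varieties.

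The Betti numbers of $M$, and their vanishing in odd degree, are known through Kirwan's stratification [10]. For quivers this gives Reineke's Harder–Narasimhan formula [14]. That method subtracts the unstable strata recursively, whereas Theorem 1.3 decomposes the semistable locus itself.

I set out to prove the Kapovich–Millson saturation conjecture for simply laced groups [11], which is known in type $A$ [12] and in type $D$ [13]. **I did not succeed, and this article proves no new case of it.** Nor does Theorem 1.3 settle Reineke's conjecture that fine quiver moduli spaces are paved by affine spaces [15], since the pieces need not be affine spaces (Section 7). The results above are more modest than a solution of either problem.

### 1.6. Notation and conventions

All varieties are complex. The space $\mathfrak a$ carries a $W$-invariant inner product, which in (A) is the standard one. We write $\dot w$ for a representative of $w\in W$, chosen in (A) to be a permutation matrix. We write $E(Y)$ for the Hodge–Deligne polynomial of a variety $Y$, and $q=E(\mathbb C)$.

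## 2. Filtrations and moves

We use the following standard facts about the building $\mathfrak F$ (see [4]).

**(F1)** Any two closed Weyl chambers, and hence any two filtrations, lie in a common apartment. The stabilizer $P_f\cap P_{f'}$ of two filtrations is connected and acts transitively on the apartments containing both. In particular, two pairs in $\mathfrak a$ that are conjugate under $G$ are conjugate under $W$.

**(F2)** The formula $d(f,f')^2=|f|^2+|f'|^2-2\langle f,f'\rangle$ makes $\mathfrak F$ a complete CAT(0) space. The apartments are isometrically embedded.

We call the datum of a move *standard* if it is a filtration $\mu\in\mathfrak a$, or a partial permutation matrix $v_a$. A standard move preserves $\mathfrak a$ and is continuous there.

A standard sorting move is easy to read off from (1.1). Whenever $v_ae=e'$, it gives $e$ the smaller of the two weights $p(e),p(e')$ and gives $e'$ the larger. All other weights stay fixed.

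**Lemma 2.1.** *Given a move and a filtration $f$, some element of $G$ makes the datum of the move standard and takes $f$ into $\mathfrak a$.*

*Proof.* For a translation this is (F1). For a sorting move, refine $f_x$ and $f_y$ to complete flags. Gaussian elimination by their two Borel subgroups reduces $v_a$ to a partial permutation matrix. ∎

In particular, a sorting move preserves the multiset of all weights of a filtration, and hence its norm.

**Lemma 2.2.** *For $h,f,f',\xi\in\mathfrak F$ we have*
$$d(f+\xi,f'+\xi)\le d(f,f'),\qquad \langle h,f+\xi\rangle\ge\langle h,f\rangle+\langle h,\xi\rangle .$$

*Proof.* The geodesic rays $t\mapsto f+t\xi$ and $t\mapsto f'+t\xi$ stay at distances $|f|$ and $|f'|$ from $t\xi$. Their mutual distance is therefore bounded. It is convex by (F2), hence nonincreasing. This gives the first inequality.

Next,
$$\langle h,f\rangle=\lim_{t\to\infty}|h|\,\big(t|h|-d(th,f)\big).$$
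Since distance functions are convex, $\langle h,\cdot\rangle$ is concave on every apartment. It is also positively homogeneous, hence superadditive. ∎

**Lemma 2.3.** *A sorting move $\sigma$ satisfies $\langle\sigma f,\sigma h\rangle\ge\langle f,h\rangle$. Consequently $d(\sigma f,\sigma h)\le d(f,h)$.*

*Proof.* Choose $R$ such that all weights of $f$ and $h$ exceed $-R$. Computing in a common basis, and using that the weights sum to zero, we find
$$
\langle f,h\rangle+R^2|I|=\int_{-R}^\infty\!\int_{-R}^\infty\ \sum_x\dim(f_x^s\cap h_x^t)\,ds\,dt .
$$
The same formula holds for $f'=\sigma f$ and $h'=\sigma h$, so it suffices to compare the integrands.

Let $\sigma$ belong to $a:x\to y$. Put $A=f_x^s\cap h_x^t$ and $C=f_y^s\cap h_y^t$. By (1.1),
$$f_x'^{\,s}\cap h_x'^{\,t}=A\cap v_a^{-1}C,\qquad f_y'^{\,s}\cap h_y'^{\,t}\supseteq C+v_aA .$$
By rank–nullity for $A\to V_y/C$, the dimensions of the two right-hand sides add up to $\dim A+\dim C$. This proves the first claim. The second follows because $\sigma$ preserves norms. ∎

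**Lemma 2.4.** *If a sequence of sorting moves brings a filtration back to itself, then each of these moves fixes it.*

*Proof.* Since $Q$ is acyclic, there are numbers $\eta_x$ with $\eta_x<\eta_y$ for every arrow $x\to y$. Put $H(f)=\sum_x\eta_x\operatorname{tr}f_x$, where $\operatorname{tr}f_x$ is the sum of the weights of $f_x$. By Lemma 2.1 and the description of standard moves, a sorting move either fixes $f$ or strictly increases $H(f)$. ∎

## 3. Unfolding

A chain of moves need not stay in one apartment, but it can be laid out in $\mathfrak a$ one step at a time.

**Lemma 3.1.** *Let $f_i=\phi_i(f_{i-1})$ for $1\le i\le n$. Then there are $g_1,\dots,g_n\in G$ and $p_0,\dots,p_n\in\mathfrak a$, with $p_0$ dominant, such that*
$$(f_{i-1},f_i)=g_i(p_{i-1},p_i)$$
*and the move $\phi_i^0=g_i^{-1}\phi_ig_i$ has a standard datum. If $f_n=f_0$, then $p$ is a diagram.*

*Proof.* Let $p_0$ be the type of $f_0$. Suppose that $p_{i-1}\in\mathfrak a$ has been found, with the same type as $f_{i-1}$. Lemma 2.1 gives $g\in G$ that makes move $i$ standard and satisfies $g^{-1}f_{i-1}=wp_{i-1}$ for some $w\in W$. Put $g_i=g\dot w$. The datum remains standard, and we set $p_i=\phi_i^0(p_{i-1})$. The last assertion follows from the description of standard moves. ∎

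Put $\pi=\pi_{n-1}\cdots\pi_1$ and $\mu=\mu_n$ in (A). Put $\pi=1$ and $\mu=\sum_i\mu_i$ in (B). In both settings,
$$p_n=\pi p_0+\mu. \tag{3.1}$$
For $c\in W$, we write $u=c^{-1}\pi$ and $\nu=c^{-1}\mu$. The closing condition $p_n=cp_0$ then reads
$$(1-u)p_0=\nu. \tag{3.2}$$

**Lemma 3.2.** *Let $\lambda$ be generic and let $p$ be a diagram with $p_n=cp_0$. Then $u$ fixes no nonzero vector of $\mathfrak a$. The set $\Pi(\lambda)$ is finite. In (A), every $p_i$ has pairwise distinct entries.*

*Proof.* In (A), $u$ is a permutation of $I$. By (3.2), the entries of $\nu$ sum to zero over each cycle of $u$. These are entries of $\lambda$, so genericity forces $u$ to be a single cycle. Hence $u$ has no nonzero fixed vector in $\mathfrak a$.

Again by (3.2), the difference of two entries of $p_0$ is the sum of a nonempty proper subfamily of the entries of $\nu$. It is therefore nonzero. Each $p_i$ is a permutation of $p_0$, so its entries are distinct too.

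In (B), suppose that $c$ fixes a nonzero vector. Then $c$ lies in a proper parabolic subgroup of $W$. Thus $\mu=(c-1)p_0$ lies in a proper subspace spanned by roots, which is excluded.

In both settings, (3.2) now determines $p_0$, and hence $p$, from the finitely many choices of $c$, $\pi_i$ and $\mu_i$. ∎

In (B), for $c$ without nonzero fixed vectors, we have
$$p_i=(c-1)^{-1}\big(c\mu_1+\dots+c\mu_i+\mu_{i+1}+\dots+\mu_n\big).$$
This is a surjective linear function of $(\mu_1,\dots,\mu_n)$. The regularity required of a generic $\lambda$ therefore holds outside finitely many hyperplanes, as asserted in the introduction.

## 4. Existence and uniqueness of polygons

*Proof of Theorem 1.2.*

**A point with a polygon is semistable.** Let $(f_i)$ be a polygon and $h$ an admissible filtration. Consider the differences $\langle h,f_i\rangle-\langle h,f_{i-1}\rangle$. For a translation, this difference is at least $\langle h,\xi_i\rangle$, by Lemma 2.2. For a sorting move it is nonnegative by Lemma 2.3, because the move fixes $h$. The differences sum to zero, which gives (1.2).

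**A semistable point has a polygon.** By Lemmas 2.2 and 2.3, the map $\phi=\phi_n\circ\dots\circ\phi_1$ does not increase distances. For $0<\varepsilon<1$, the map $(1-\varepsilon)\phi$ is therefore a strict contraction of a complete metric space. Let $f_0$ be its fixed point and apply Lemma 3.1 to the chain starting at $f_0$. We obtain $g_i$, $p_i$ and $c\in W$, all depending on $\varepsilon$, with
$$(1-\varepsilon)p_n=cp_0 .$$

There are finitely many possibilities for the standard data, the permutations $\pi_i$, the element $c$, and the faces of the root arrangement that contain the $p_i$. Choose a sequence $\varepsilon\to0$ along which all of these are constant. From now on, let $g_1,\dots,g_n$ be the group elements belonging to one fixed member of this sequence.

We make one observation. Suppose that $p_i'$ lies in the closure of the face of $p_i$ for every $i$, and that $p_n'=cp_0'$. Then $P_{p_i}\subseteq P_{p_i'}$. Since $g_ip_i=g_{i+1}p_i$ and $g_n\dot c\,p_0=g_1p_0$, it follows that
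$$
g_ip_i'=g_{i+1}p_i'\quad(1\le i<n),\qquad g_np_n'=g_1p_0' .
\tag{4.1}
$$
So the filtrations $g_ip_i'$ form a closed chain.

By (3.1), we have $p_0=(1-\varepsilon)(up_0+\nu)$. The map $u$ is orthogonal. Decompose $\nu=\nu^0+\nu^1$ along $\ker(1-u)\oplus\operatorname{im}(1-u)$. Then
$$
p_0=\frac{1-\varepsilon}{\varepsilon}\,\nu^0+(1-\varepsilon)\big(1-(1-\varepsilon)u\big)^{-1}\nu^1,
$$
and the second term converges as $\varepsilon\to0$.

Suppose first that $\nu^0\ne0$. Then each $\varepsilon p_i$ converges to some $p_i'$, with $p_0'=\nu^0$ and $p_n'=c\nu^0$. For a translation we have $p_i'=p_{i-1}'$. For a sorting move we have $p_i'=\phi_i^0(p_{i-1}')$, by homogeneity and continuity.

By (4.1), the filtrations $g_ip_i'$ form a closed chain in which only the sorting moves act. By Lemma 2.4 they are all equal to one admissible filtration $h$. For every translation $i$ we have $p_i'=p_n'$ and $\xi_i=g_i\mu_i$. Hence
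$$
\sum_{i\text{ a translation}}\langle h,\xi_i\rangle=(p_n',\mu)=(\nu^0,\nu)=|\nu^0|^2>0 .
$$
This contradicts semistability.

Therefore $\nu^0=0$, and each $p_i$ converges to some $p_i'$. The limits satisfy $p_i'=\phi_i^0(p_{i-1}')$ and $p_n'=cp_0'$. By (4.1), the filtrations $g_ip_i'$ form a polygon for $z$.

**Uniqueness.** Let $\lambda$ be generic. Polygons correspond to fixed points of $\phi$. Since $\phi$ does not increase distances and geodesics in $\mathfrak F$ are unique, the set of fixed points is convex.

By Lemmas 3.1 and 3.2, the function $|f|^2$ takes only finitely many values on this set. It is strictly convex along every nonconstant geodesic, by (F2). So there is at most one fixed point. ∎

## 5. The decomposition

We now fix the polygon and determine the points $z$ that produce it. Different moves involve different factors of $X$, so this can be done one move at a time.

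**Lemma 5.1.** *Let $p,p'\in\mathfrak a$ be regular. The filtrations $\xi$ with $p+\xi=p'$ form an affine space of dimension $\#\{\alpha:\alpha(p)>\alpha(p')>0\}$.*

*Proof.* Put $H=P_p\cap P_{p'}$ and $\mu=p'-p$. Every $\xi\in H\mu$ is a solution. Conversely, if $\xi$ is a solution, then an apartment containing $p$ and $\xi$ also contains $p'$. By (F1), this apartment is $h\mathfrak a$ for some $h\in H$, and then $\xi=h\mu$.

The group $H$ is the product of the maximal torus, which fixes $\mu$, and the unipotent group whose roots are positive on both $p$ and $p'$. The orbit $H\mu$ is therefore an affine space. It has one coordinate for each of these roots with $\alpha(\mu)<0$. ∎

**Lemma 5.2.** *In setting (A), let $p$ have distinct entries. Let $p'$ be obtained from $p$ by disjoint transpositions $(e_j\,e_j')$, $1\le j\le k$, with $e_j\in I_x$, $e_j'\in I_y$ and $p(e_j)>p(e_j')$. Then the sorting move of $v:V_x\to V_y$ sends $p$ to $p'$ if and only if*

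1. *the matrix entry $v_{e'e}$ vanishes unless $p'(e')\ge p(e)$ and $p(e')\ge p'(e)$;*
2. *the entries $v_{e_j'e_j}$ are all nonzero.*

*Proof.* Write $f,f'$ for the filtrations $p,p'$. Then $f_x'^{\,t}\subseteq f_x^t$ and $f_y^t\subseteq f_y'^{\,t}$. The equalities (1.1) hold if and only if, for every $t$,
$$v f_x^t\subseteq f_y'^{\,t},\qquad vf_x'^{\,t}\subseteq f_y^t,$$
and the induced map
$$f_x^t/f_x'^{\,t}\longrightarrow f_y'^{\,t}/f_y^t \tag{5.1}$$
is bijective. The two inclusions, for all $t$, are exactly condition (1).

The source and target of (5.1) have bases $e_j$ and $e_j'$, indexed by the $j$ with $p(e_j')<t\le p(e_j)$. Under condition (1), the entry $v_{e_l'e_j}$ can be nonzero only if $p(e_l)\ge p(e_j)$. So the matrix of (5.1) is triangular, with diagonal entries $v_{e_j'e_j}$. Every $j$ occurs for some $t$, so bijectivity for all $t$ is condition (2). ∎

Since the entries of $p$ are distinct, equality can hold in condition (1) only for the pairs $(e_j,e_j')$. The maps $v$ in Lemma 5.2 therefore form a variety $(\mathbb C^*)^k\times\mathbb C^{d}$, with $d$ as in (1.3).

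*Proof of Theorem 1.3.* Let $p\in\Pi(\lambda)$. A filtration of a given regular type is the same thing as a Borel subgroup. Hence $\mathcal B(w_1,\dots,w_n)$ is the variety of closed chains $(f_i)$ with
$$(f_{i-1},f_i)\in G\cdot(p_{i-1},p_i)\qquad\text{for all }i. \tag{5.2}$$
Let $Z(p)$ consist of the pairs $((f_i),z)$ in which $(f_i)$ is such a chain and is a polygon for $z$.

Let $Y_i$ be the variety of data for move $i$ that send $p_{i-1}$ to $p_i$. It is stable under $H_i=P_{p_{i-1}}\cap P_{p_i}$. This group is connected and solvable, so the bundle $G\times_{H_i}Y_i\to G/H_i$ is Zariski-locally trivial. The variety $Z(p)$ is the fibre product of the pullbacks of these bundles to $\mathcal B(w_1,\dots,w_n)$. By Lemmas 5.1 and 5.2, its fibre is
$$\prod_iY_i\cong(\mathbb C^*)^{k(p)}\times\mathbb C^{d(p)} .$$

The projection $Z(p)\to X$ is an equivariant morphism, and its image lies in $X^{ss}$ by Theorem 1.2. Conversely, a semistable point has exactly one polygon. By Lemma 3.1, this polygon satisfies (5.2) for some diagram $p$.

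That diagram is unique. Indeed, $p_0$ is the type of $f_0$. Since $p_{i-1}$ is regular, (F1) shows that $p_i$ is determined by $p_{i-1}$ and the orbit of $(f_{i-1},f_i)$. Hence the morphism is bijective. ∎

## 6. The moment cone and the Betti numbers

We first recall how to count points of a braid variety.

**Lemma 6.1.** *Let $s_1\cdots s_\ell$ be a concatenation of reduced words for $w_1,\dots,w_n$. Then*
$$
E\big(\mathcal B(w_1,\dots,w_n)\big)=E(G/B)\,\tau(T_{w_1}\cdots T_{w_n}),
$$
*and*
$$
\tau(T_{w_1}\cdots T_{w_n})=\sum_{\text{walks}}(q-1)^{\rho}\,q^{(\ell-\rho)/2},
$$
*where $\rho$ is the number of rests. The braid variety is nonempty if and only if this polynomial is nonzero.*

*Proof.* Two flags in relative position $w_i$ are joined by a unique gallery whose type is the chosen reduced word. We may therefore consider closed galleries $B_0',\dots,B_\ell'=B_0'$ of type $s_1\cdots s_\ell$. Fix $B_0'$ and record $y_j=\operatorname{pos}(B_0',B_j')$.

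Given $B_{j-1}'$, the flag $B_j'$ ranges over an affine line. If $y_{j-1}s_j>y_{j-1}$, then $y_j=y_{j-1}s_j$ on the whole line. Otherwise one point of the line gives $y_j=y_{j-1}s_j$, and the remaining points give a rest.

A walk has equally many ascents and descents. It therefore contributes a nonempty piece with polynomial $(q-1)^\rho q^{(\ell-\rho)/2}$. Expanding $T_{s_1}\cdots T_{s_\ell}$ from left to right gives the same sum for $\tau$. Finally, the sum is positive at $q=2$ as soon as there is a walk. ∎

*Proof of Theorem 1.4.* Suppose that $X^{ss}\ne\emptyset$. By Theorem 1.2, some point has a polygon $(f_i)$. Choose Borel subgroups $B_i\subseteq P_{f_i}$ with $B_n=B_0$. Put $w_i=\operatorname{pos}(B_{i-1},B_i)$ and $u_i=w_1\cdots w_i$. Let $\bar p_i$ be the type of $f_i$ and set $p_i=u_i\bar p_i$.

The pair $(f_{i-1},f_i)$ is conjugate to $(p_{i-1},p_i)$. By Lemma 2.1 and (F1), $p_i$ is obtained from $p_{i-1}$ by a standard move, so $p$ is a diagram. The braid variety is nonempty, so $\tau\ne0$ by Lemma 6.1.

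Conversely, suppose that $p$ and the $u_i$ are given. By Lemma 6.1 there is a closed chain $(B_i)$ with relative positions $u_{i-1}^{-1}u_i$. Let $f_i$ be the filtration of type $u_i^{-1}p_i$ fixed by $B_i$. Then $(f_{i-1},f_i)=g_i(p_{i-1},p_i)$ for some $g_i\in G$.

For a translation, take $\xi_i=g_i\mu_i$. For an arrow, take the $g_i$-translate of the partial permutation matrix that matches the transposed pairs. This defines a point $z\in X$ with polygon $(f_i)$. By Theorem 1.2 it is semistable. ∎

*Proof of Theorem 1.5.* We first check that every semistable point is stable, that is, (1.2) is strict for admissible $h\neq0$.

In (A), the left side of (1.2) is a positive combination of sums of nonempty proper subfamilies of the entries of $\lambda$. There is one such sum for each proper nonzero step of $h$. Each is nonpositive by semistability and nonzero by genericity.

In (B), the left side is linear and nonpositive on every closed chamber. If it vanished at some $h\ne0$, it would vanish on an edge of such a chamber. Some sum $\sum_i\mu_i$ would then be orthogonal to a fundamental coweight, contrary to genericity.

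Thus $X^{ss}$ is determined by the signs of finitely many linear forms that do not vanish at $\lambda$. It is unchanged if we replace $\lambda$ by a nearby rational weight with the same parabolic subgroups. So $M$ is a projective geometric quotient.

Let $\bar G=G/\mathbb C^*$ in (A) and $\bar G=G$ in (B). This group acts on the smooth variety $X^{ss}$ with finite stabilizers. It is connected, so these stabilizers act trivially on its rational cohomology. Hence
$$E(X^{ss})=E(M)\,E(\bar G),\qquad E(\bar G)=E(G/B)\,q^{|\Phi^+|}(q-1)^r .$$
By Theorem 1.3 and Lemma 6.1,
$$E(X^{ss})=E(G/B)\sum_{p\in\Pi(\lambda)}(q-1)^{k(p)}q^{d(p)}\,\tau(T_{w_1}\cdots T_{w_n}).$$
So $E(M)$ equals the right side of (1.4), and in particular it is a polynomial in $q$.

Since $M$ is projective with finite quotient singularities, $H^j(M,\mathbb Q)$ is pure of weight $j$. The odd cohomology therefore vanishes, and $E(M)=\sum_jb_{2j}(M)q^j$. ∎

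*Proof of Corollary 1.6.* By Lemma 6.1, a diagram $p$ and a walk with $\rho$ rests contribute to (1.4) a power of $q$ times $(q-1)^{k(p)+\rho-r}$.

Deleting the rests from the word $s_1\cdots s_\ell$ leaves a word for the identity. Hence $c=w_1\cdots w_n$ is a product of $\rho$ reflections, and $u=c^{-1}\pi$ is a product of $k(p)+\rho$ reflections of $\mathfrak a$. By Lemma 3.2, $u$ has no nonzero fixed vector, so $k(p)+\rho\ge r$.

At $q=1$, the terms with $k(p)+\rho=r$ contribute $1$ and all the others vanish. ∎

## 7. Pentagons

Let $G=\mathrm{SL}(2)$ in setting (B). Then $M$ is the space of polygons in $\mathbb R^3$ with side lengths $\lambda_1,\dots,\lambda_n$.

A diagram is a sequence of real numbers with $p_0>0$, $p_i-p_{i-1}=\pm\lambda_i$ and $p_n=-p_0$. The number $\ell(p)$ of sign changes is odd. The number $d(p)$ counts the steps that approach $0$ without crossing it. Since $\tau(T_s^\ell)=(q^\ell-q)/(q+1)$ for odd $\ell$, formula (1.4) becomes
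$$\sum_jb_{2j}(M)q^j=\sum_{p:\ \ell(p)\ge3}q^{d(p)}\big(1+q^2+\dots+q^{\ell(p)-3}\big).$$

Take $n=5$ and $\lambda=(1,1,1,1,1)$. Then $M$ is the quintic del Pezzo surface, on which no torus acts nontrivially.

There is one diagram with $\ell=5$, namely $p_i=(-1)^i/2$. Its piece consists of the configurations of five points on $\mathbb P^1$ in which cyclically consecutive points are distinct. It contributes $1+q^2$.

There are five diagrams with $\ell=3$, one for each position of the point with $|p_i|=3/2$. Each has $d=1$. Their pieces are the affine lines
$$\{\xi_j=\xi_{j+1},\ \xi_{j+3}\ne\xi_{j+4}\}\subset M,\qquad j\in\mathbb Z/5 .$$

The total is $1+5q+q^2$, as expected. The open piece shows that the decomposition is not in general a paving by affine spaces.
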